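# Conditional independence equilibria of generic games: the Portakal–Sturmfels conjecture and a sharp threshold for improving on Nash

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portakal and Sturmfels conjectured that, for every Bayesian network with at least one edge, the Spohn conditional independence (CI) variety of a generic binary game is irreducible of the expected dimension. We prove this. More generally, we determine the emptiness, dimension and irreducible components of this variety for every directed or undirected graphical model with an edge, and for any numbers of strategies. We then determine how much dependence is needed to improve on a totally mixed Nash equilibrium. For binary games on a connected undirected graph, such equilibria are generically Pareto dominated by CI equilibria if and only if the graph contains a cycle. We also prove the conjecture of Portakal and Sendra-Arranz that generic Nash CI surfaces are smooth, and we characterize the closed manifolds that occur as equilibrium sets of generic games.

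## 1. Introduction

### 1.1 Setting

There are $n\ge2$ players, and player $i$ has strategy set $[d_i]$ with $d_i\ge2$. Put
$$R=[d_1]\times\dots\times[d_n],\qquad D=\sum_i(d_i-1).$$
A *move* is a pair $a=(i,k)$ with $k\in[d_i]$. Its *slice* is $R_a=\{s\in R:s_i=k\}$. The set $A$ of moves has $D+n$ elements.

We write a game as a tuple $X=(X_a)_{a\in A}$, where $X_{ik}$ is the restriction of player $i$'s payoff table to $R_{ik}$. Let $\Gamma$ and $\Gamma_{\mathbb R}$ be the spaces of complex and real games. *Generic* means outside a proper algebraic subset. For a tensor $p=(p_s)_{s\in R}$ put
$$m_a=\sum_{s\in R_a}p_s,\qquad \ell_a=\sum_{s\in R_a}X_a(s)p_s,\qquad q_a=(p_s/m_a)_{s\in R_a},\qquad u_a=\ell_a/m_a .$$
Thus $q_a$ is the conditional distribution given the move $a$, and $u_a$ is the conditional expected payoff.

A point $p$ of the open probability simplex $\Delta$ is a *dependency equilibrium* [Sp] if it is a zero of
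$$\Phi_X=(u_{ik}-u_{i1})_{i\in[n],\,k\ge2}:\Delta\to\mathbb R^D .$$
In that case each $u_{ik}(p)$ equals the expected payoff of player $i$. Let $S\subset\mathbb P(\mathbb C^R)$ be the Segre variety, which has dimension $D$, and let $S^+=S\cap\Delta$. The zeros of $\Phi_X$ on $S^+$ are the totally mixed Nash equilibria. The format is *balanced* if $2(d_i-1)\le D$ for all $i$. These are the formats in which generic games can have totally mixed Nash equilibria [MM]. Binary formats are balanced.

A *model* is an irreducible projective variety $M\subseteq\mathbb P(\mathbb C^R)$ containing $S$. Its *excess* is
$$e=\dim M-D.$$
Let $W$ be the union of the hyperplanes $p_s=0$ and $\sum_sp_s=0$. Following [PS], the *Spohn CI variety* $V_{X,M}$ is the Zariski closure of the set of $p\in M\setminus W$ such that
$$\operatorname{rank}\big(m_{ik}(p),\ \ell_{ik}(p)\big)_{k\in[d_i]}\le1\qquad\text{for all }i.\tag{1}$$

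A *graph* $G$ on $[n]$ is either undirected, or directed and acyclic (a Bayesian network). It defines a set $M_G^+\subseteq\Delta$.

- If $G$ is undirected, $M_G^+$ consists of the distributions proportional to $\exp v$ with $v\in\Lambda_G$. Here $\Lambda_G$ is spanned by the functions on $R$ that depend only on the coordinates in one clique.
- If $G$ is directed, $M_G^+$ consists of the products $\prod_i\theta_i(s_i\mid s_{\mathrm{pa}(i)})$ of positive conditional probabilities.

We use some standard facts [Su]. The set $M_G^+$ is a submanifold diffeomorphic to a Euclidean space. Its Zariski closure $M_G$ is a model of the same dimension, and $M_G\cap\Delta=M_G^+$. In the two cases the excess is
$$e=\sum_{\substack{C\text{ clique}\\|C|\ge2}}\ \prod_{i\in C}(d_i-1),\qquad\text{respectively}\qquad e=\sum_i(d_i-1)\Big(\prod_{j\in\mathrm{pa}(i)}d_j-1\Big).\tag{2}$$
The model of $G$ always means $M_G$. The conditional independence quadrics may have further components, on which a probability or a marginal probability vanishes identically [GSS]. These contain no positive distribution and are discarded.

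The set of totally mixed *CI equilibria* is
$$E_X=\{p\in M_G^+:\Phi_X(p)=0\}.$$

### 1.2 Previous results

**Conjecture** (Portakal–Sturmfels [PS, Conjecture 6.3]). *For every Bayesian network on $n$ binary variables, the Spohn CI variety of a generic game has codimension $n$ in the model. It is positive-dimensional and irreducible whenever the network has an edge.*

The edgeless case is classical. Portakal and Sturmfels treated complete graphs and three binary players. Portakal and Sendra-Arranz proved the case of one edge [PSA1]. They then proved the codimension statement for binary undirected models, and conjectured that the surfaces attached to two disjoint edges are smooth and irreducible [PSA2].

The strongest previous results are due to Bouyer, Portakal and Sendra-Arranz [BPS]. For undirected graphs in any format, they show that the generic variety is empty or of codimension $D$, and that $E_X$ is empty or a manifold. For disjoint unions of cliques they obtain irreducibility results, the degree, and a criterion for nonemptiness, which has consequences for some other graphs. To my knowledge, irreducibility for general undirected graphs and both parts of the conjecture for general Bayesian networks have remained open.

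A main motivation for the theory is that dependence can make all players better off. For CI equilibria this was known through examples [PSA2, BPS]. For dependency equilibria of $2\times2$ games there is a classification in [EJNP]. Generic inefficiency of Nash equilibria is known relative to unconstrained play [Du] and to correlated equilibria [RSY].

Finally, the universality theorems of [Da, PSA1, PSA2] realize prescribed varieties by specially chosen games. They do not determine which equilibrium sets occur for generic games.

### 1.3 New results

**Theorem A (structure).**

1. *Let the format be balanced and let $M\ne S$ be any model. For generic $X$, the variety $V_{X,M}$ is nonempty and irreducible of dimension $e$.*

2. *Let the format be arbitrary and let $G$ have an edge. Let $\delta$ be the maximum of $2(d_i-1)$ over the isolated vertices $i$, with $\delta=0$ if there are none. For generic $X$:*

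   (a) *If $\dim M_G>\delta$, then $V_{X,M_G}$ is nonempty and irreducible of dimension $e$.*

   (b) *If $\dim M_G=\delta$, with the maximum attained at $i$, then $V_{X,M_G}$ is a disjoint union of $\deg M_{G-i}$ linear spaces of dimension $e$.*

   (c) *If $\dim M_G<\delta$, then $V_{X,M_G}$ is empty.*

3. *In the setting of part 2, the real games with $E_X\neq\emptyset$ contain a nonempty open set if and only if $\dim M_G\ge\delta$. For generic real $X$, zero is a regular value of $\Phi_X|_{M_G^+}$, and in case (a) every nonempty open subset of $E_X$ is Zariski dense in $V_{X,M_G}$.*

Part 1 proves the conjecture. It also covers models that are not graphical, such as mixtures of independent play and networks with hidden variables.

Case (b) does occur. In format $5\times2\times2\times2$, with one edge joining two binary players, the variety consists of $\deg(\mathbb P^1\times\mathbb P^3)=4$ disjoint lines. So this case must be excluded from irreducibility statements even for disjoint unions of cliques.

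**Theorem B (Pareto threshold).** *Let the format be balanced and let $G$ have an edge.*

1. *Let $X$ be a generic real game and $p^\ast$ any totally mixed Nash equilibrium. For every set $I$ of at most $e$ players, the payoff map $E_X\to\mathbb R^I$ is a submersion at $p^\ast$. In particular, if $e\ge n$, there are CI equilibria arbitrarily close to $p^\ast$ that make every player strictly better off.*

2. *If $e<n$, there is a nonempty open set of real games, each having a totally mixed Nash equilibrium $p^\ast$ such that every $p\in E_X\setminus\{p^\ast\}$ near $p^\ast$ makes some player strictly worse off. If $G$ is undirected, this holds for all $p\in E_X\setminus\{p^\ast\}$.*

For connected $G$, formula (2) gives $e\ge n-1$. Equality holds exactly when all $d_i=2$ and $G$ is a tree, with at most one parent per vertex in the directed case. Such a directed tree has the same model as its underlying undirected tree. Call these the *binary tree models*.

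**Corollary.** *Let the format be balanced and $G$ connected. The statement "in a generic game, every totally mixed Nash equilibrium is Pareto dominated by a totally mixed CI equilibrium" holds if and only if $M_G$ is not a binary tree model.*

**Theorem C (smoothness).** *Let all $d_i=2$, and let $G$ be a disjoint union of cliques with at least one edge. For generic $X$, the projective variety $V_{X,M_G}$ is smooth if and only if $e\le2$.*

With Theorem A, this proves the conjecture of [PSA2, §5.2] that generic Nash CI surfaces are smooth and irreducible. By the computation of the canonical bundle there, they are of general type.

**Theorem D (topology).** *Fix a format and a graph $G$ of excess $e\ge1$. For a closed smooth $e$-manifold $N$, the following are equivalent.*

1. *After adding finitely many isolated binary players to $G$, there is a nonempty open set of real games with $E_X$ diffeomorphic to $N$.*
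2. *$N$ is stably parallelizable.*

For example, a closed surface occurs if and only if it is orientable, and $\mathbb{CP}^2$ never occurs.

**Method.** As in the Konstanz matrix of [PS], we treat the payoffs $x_i$ as extra unknowns. The equations $u_{ik}=x_i$ then have independent generic coefficients, and their behaviour is governed by the ranks of families of conditional distributions. One rank inequality, Lemma 2, drives both Theorem A and Theorem B.

## 2. Three lemmas

For a model $M$, let $M^\circ$ be the set of smooth points of $M\setminus W$ at which all $m_a$ are nonzero. It is dense and open in $M$.

**Lemma 1.** *For generic $X$, the variety $V_{X,M}$ is empty or of pure dimension $e$, and it is the closure of $\{p\in M^\circ:\Phi_X(p)=0\}$.*

*Proof.* Fix $p\in M\setminus W$. The linear map $X\mapsto(\ell_a(p))_a$ is onto $\mathbb C^A$. Each vector $(m_{ik}(p))_k$ is nonzero, since its entries sum to $\sum_sp_s$. So (1) imposes exactly $D$ independent linear conditions on $X$.

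The pairs $(p,X)$ satisfying (1) therefore form a vector bundle $\mathcal B$ over $M\setminus W$. It is irreducible of dimension $\dim\Gamma+e$. Hence the generic fibre of $\mathcal B\to\Gamma$ is empty or of pure dimension $e$. The part of $\mathcal B$ over the complement of $M^\circ$ has smaller dimension, so it contains no component of a generic fibre. ∎

At a point $p$ with nonzero coordinates, we identify tangent vectors to projective space with functions $v$ on $R$ modulo constants, by $v_s=dp_s/p_s$. If $m_a(p)\neq0$, then
$$dq_a(v)_s=q_a(p)_s\Big(v_s-\sum_{t\in R_a}q_a(p)_t\,v_t\Big).\tag{3}$$
Thus $dq_a(v)=0$ if and only if $v$ is constant on $R_a$.

For $J\subseteq A$ put $q_J=(q_a)_{a\in J}$. We use three ranks.

- $r(J)$ is the generic rank of $dq_J$ on $M$, which is the dimension of the image of $q_J$.
- $r_p(J)$ is the rank of $dq_J$ on $T_pM_G^+$, for $p\in S^+$.
- $r^0(J)$ is the rank of $dq_J$ on $T_pS^+$. We will see that it does not depend on $p$.

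A player is *complete* in $J$ if all of that player's moves lie in $J$.

**Lemma 2.**

1. *Under the hypotheses of Theorem A(1) or A(2a), we have $r(J)\ge\min(|J|,D+e)$ for every $J\subseteq A$.*
2. *Under the hypotheses of Theorem B, we have $r_p(J)\ge\min(|J|,D+e)$ for every $J$ and every $p\in S^+$. If no player is complete in $J$, then also $r^0(J)\ge|J|$.*

*Proof.* We may assume $J\neq\emptyset$. Write $\bar r$ for either $r$ or $r_p$.

The tangent space of $S$ consists of the functions $v=\sum_jv_j(s_j)$. Such a function is constant on $R_{ik}$ exactly when $v_j$ is constant for every $j\ne i$. Hence $r^0(J)=D-(d_i-1)$ if $J$ involves only player $i$, and $r^0(J)=D$ if $J$ involves at least two players. Since the model contains $S$, we have $\bar r\ge r^0$.

Next, if $i$ is complete in $J$, then every $v\in\ker dq_J$ is a function of $s_i$ alone. So the kernel has dimension at most $d_i-1$. If $J$ also contains a move of another player, the slice of that move meets every $R_{ik}$, and the kernel is zero.

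*Suppose $J$ involves at least two players.* If one of them is complete, then $\bar r(J)=D+e$. Otherwise $|J|\le D=r^0(J)$. This case uses no assumption on the format.

*Suppose $J$ involves only player $i$ and the format is balanced.* If $i$ is not complete, then
$$|J|\le d_i-1\le D-(d_i-1)=r^0(J).$$
If $i$ is complete, then $e\ge1$ gives
$$\bar r(J)\ge D+e-(d_i-1)\ge d_i=|J|.$$

*Suppose $J$ involves only player $i$ and we are in case A(2a).* If $i$ is isolated, then each $q_{ik}$ is the joint distribution of the other players. So $r(J)=\dim M_G-(d_i-1)\ge d_i$, because $\dim M_G>2(d_i-1)$.

If $i$ has a neighbour $j$, then $M_G$ contains all distributions $\sigma(s_i,s_j)\prod_{l\ne i,j}\pi_l(s_l)$. In this family the conditional laws of $s_j$ given the different values of $s_i$ vary independently. Hence $r(J)\ge|J|(d_j-1)\ge|J|$. ∎

The next lemma is a Bertini theorem for several linear systems. For Laurent polynomials with prescribed supports it is a theorem of Khovanskii [Kh]; see also [Zh], and [KK] for the corresponding nonemptiness criterion on arbitrary varieties.

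We derive it from the classical theorem [Jo, Théorème 6.3]: if a morphism from a smooth irreducible complex variety to affine space has image of dimension at least two, then the scheme-theoretic preimage of a generic affine hyperplane is nonempty, smooth and irreducible.

**Lemma 3.** *Let $Y$ be a smooth irreducible complex variety. Let $L_1,\dots,L_h$ be finite-dimensional spaces of regular functions on $Y$, each containing the constants. For $J\subseteq[h]$ put*
$$C_J(y)=\operatorname{span}\{d_yf:f\in L_j,\ j\in J\},\qquad\rho(J)=\max_y\dim C_J(y).$$
*If $\rho(J)\ge|J|+1$ for all nonempty $J$, then the common zero set of generic $f_1\in L_1,\dots,f_h\in L_h$ is nonempty and irreducible.*

*Proof.* The tuples with a nonempty irreducible zero set form a constructible set [EGA, 9.7.7]. So it suffices to show that they are Zariski dense. We induct on $h$, the case $h=0$ being trivial.

Since $\rho(\{h\})\ge2$, the set $Y_f=\{f=0\}$ is nonempty, smooth and irreducible for generic $f\in L_h$, and $T_yY_f=\ker d_yf$. The variety
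$$\Sigma=\{(y,f)\in Y\times L_h:f(y)=0\}$$
is a vector bundle over $Y$, so it is irreducible. It dominates $L_h$.

For nonempty $J\subseteq[h-1]$, consider the open condition on $\Sigma$
$$\dim\big(C_J(y)+\mathbb C\,d_yf\big)\ge|J|+2.\tag{4}$$
It holds somewhere. Indeed, take $y$ generic. If $C_{\{h\}}(y)\subseteq C_J(y)$, then $\dim C_J(y)=\rho(J\cup\{h\})\ge|J|+2$. Otherwise choose $f\in L_h$ with $d_yf\notin C_J(y)$, and subtract the constant $f(y)$.

Hence, for generic $f$, some $y\in Y_f$ satisfies (4) for every $J$. The restriction of $C_J(y)$ to $\ker d_yf$ then has dimension at least $|J|+1$. So the induction hypothesis applies to the restrictions of $L_1,\dots,L_{h-1}$ to $Y_f$. This gives the required density. ∎

## 3. Proof of Theorem A

**Parts 1 and 2(a).** Let $Y=M^\circ\times\mathbb C^n$, with coordinates $x_1,\dots,x_n$ on the second factor. For $a=(i,k)$, let $L_a$ be the space of functions
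$$\sum_{s\in R_a}X_a(s)\,q_a(p)_s-c_ax_i,\qquad X_a\in\mathbb C^{R_a},\quad c_a\in\mathbb C.$$
It contains the constants, because the coordinates of $q_a$ sum to one.

Suppose $J\subseteq A$ involves $\nu\ge1$ players. Then $\rho(J)=r(J)+\nu$ and $|J|\le D+\nu$. Lemma 2 and $e\ge1$ give
$$\rho(J)\ge\min(|J|+\nu,\ D+e+\nu)\ge|J|+1 .$$
By Lemma 3, the common zero set is nonempty and irreducible for generic $(X_a,c_a)_{a\in A}$.

Dividing each equation by $c_a$, we see that
$$\{(p,x)\in Y:u_{ik}(p)=x_i\text{ for all }i,k\}$$
is nonempty and irreducible for generic $X$. It projects isomorphically onto $\{p\in M^\circ:\Phi_X(p)=0\}$. Lemma 1 finishes the proof.

**Parts 2(b) and 2(c).** Let $i$ be an isolated vertex with $2(d_i-1)=\delta$, and put $M'=M_{G-i}$. Then $M_G=\mathbb P^{d_i-1}\times M'$. By Lemma 1 we may work on $M_G^\circ$. Write $p=\pi\otimes p'$, with both factors normalized to have sum one.

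The equations of player $i$ are $d_i-1$ generic linear forms in $p'$. In case (c) we have $\dim M'<d_i-1$, so they have no solution. In case (b) we have $\dim M'=d_i-1$. They then have exactly $\deg M'$ solutions, all lying in any prescribed dense open subset of $M'$.

These solutions depend only on the payoffs of $i$. Fix one of them. For $j\ne i$,
$$u_{jk}(\pi\otimes p')=\sum_{l\in[d_i]}\pi_l\sum_{s'}X_{jk}(l,s')\,q_{jk}(p')_{s'} .$$
So the remaining $D-(d_i-1)$ equations are independent generic linear forms in $\pi$. They define a generic linear subspace of $\mathbb P^{d_i-1}$ of dimension $2(d_i-1)-D=e$. This proves (b).

**Part 3.** Let
$$\mathcal B^+=\{(p,X)\in M_G^+\times\Gamma_{\mathbb R}:\Phi_X(p)=0\}.$$
For fixed $p$, the linear map $X\mapsto\Phi_X(p)$ is onto. By parametric transversality, zero is a regular value of $\Phi_X|_{M_G^+}$ outside a null set of games. This null set is semialgebraic, so it lies in a proper algebraic subset.

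For generic $X$, a nonempty open subset of $E_X$ is thus a real $e$-manifold. Its Zariski closure has dimension at least $e$, and so equals $V_{X,M_G}$ in case (a).

The set $\mathcal B^+$ is Zariski dense in the bundle $\mathcal B$ of Lemma 1. In cases (a) and (b), $\mathcal B$ dominates $\Gamma$. The image of $\mathcal B^+$ is then a Zariski dense semialgebraic subset of $\Gamma_{\mathbb R}$, so it has nonempty interior. In case (c), $E_X$ is empty for generic $X$. ∎

## 4. Proof of Theorem B

We use Rado's theorem [Ra]: given finitely many subsets of a vector space such that any $k$ of them together span dimension at least $k$, one can choose linearly independent vectors, one from each subset.

Fix $p\in S^+$ and put $T=T_pM_G^+$. For $s,t\in R$ define $\beta_{st}\in T^\ast$ by $\beta_{st}(v)=v_s-v_t$. Let
$$C_a=\operatorname{span}\{\beta_{st}:s,t\in R_a\}\subseteq T^\ast.$$
By (3), we have $\dim\sum_{a\in J}C_a=r_p(J)$. Also by (3), the covector $\omega_a=d_pu_a$ is
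$$\omega_a(v)=\sum_{s\in R_a}q_a(p)_s\big(X_a(s)-u_a(p)\big)v_s.\tag{5}$$
The coefficients in (5) range over all vectors with sum zero, even if we require $u_a(p)=0$. Hence the linear map
$$\{X\in\Gamma_{\mathbb R}:\Phi_X(p)=0\}\longrightarrow\prod_aC_a,\qquad X\mapsto(\omega_a)_a,\tag{6}$$
is surjective.

### Part 1

Fix $I$ with $|I|\le e$. We show that, for generic $X$, the covectors
$$\omega_{ik}-\omega_{i1}\quad(i\in[n],\ k\ge2),\qquad\omega_{i1}\quad(i\in I)\tag{7}$$
are linearly independent at every totally mixed Nash equilibrium. This says that $(\Phi_X,(u_{i1})_{i\in I})$ is a submersion there, which implies the claim.

Let $B$ consist of the moves $(i,k)$ with $k\ge2$ or $i\in I$. Then $|B|\le D+e$. By Lemma 2 and Rado's theorem, there are independent covectors $\omega_a\in C_a$ for $a\in B$. Setting $\omega_{i1}=0$ for $i\notin I$ makes (7) independent. By (6), for each $p\in S^+$, the games for which (7) is dependent form a proper algebraic subset of $\{X:\Phi_X(p)=0\}$.

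That linear space has codimension $D$ in $\Gamma_{\mathbb R}$, and $\dim S^+=D$. So the bad pairs $(p,X)$ form a semialgebraic set of dimension less than $\dim\Gamma_{\mathbb R}$. Its projection lies in a proper algebraic subset of $\Gamma_{\mathbb R}$. There are finitely many sets $I$, so part 1 follows.

### Part 2

Now $e<n$, so $|A|>\dim T=D+e$. Take $p$ to be the uniform distribution. We will construct games in which each slice has exactly one outcome paying more than the Nash payoff. For such games, convexity turns a first-order obstruction into a global one.

For $s\in R_a$, let $K_a(s)$ be the convex cone generated by $\{\beta_{st}:t\in R_a\}$. It spans $C_a$.

**Step 1. There are $s_a\in R_a$ such that $\sum_aK_a(s_a)=T^\ast$.**

Choose $B\subset A$ with $|B|=D+e$, and choose $a_0\notin B$. By Lemma 2 and Rado's theorem, there is a basis $(b_a)_{a\in B}$ of $T^\ast$ in which each $b_a$ has the form $\beta_{st}$ with $s,t\in R_a$. Note that $b_a\in K_a(s)$ and $-b_a\in K_a(t)$.

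Call $J\subseteq B$ *good* if the $s_a$ for $a\in J\cup\{a_0\}$ can be chosen so that
$$K:=\sum_{a\in J\cup\{a_0\}}K_a(s_a)\ \supseteq\ \operatorname{span}\{b_a:a\in J\}.$$
The empty set is good. Suppose $J\ne B$ is good. The cone $K$ spans a space of dimension $r_p(J\cup\{a_0\})\ge|J|+1$. So it contains a vector outside $\operatorname{span}\{b_a:a\in J\}$. Subtracting an element of that span, we obtain
$$\gamma=\sum_{a\in J'}c_ab_a\in K,\qquad\emptyset\ne J'\subseteq B\setminus J,\quad\text{all }c_a\ne0 .$$
For $a\in J'$ choose $s_a$ with $-c_ab_a\in K_a(s_a)$. The enlarged cone contains $-c_ab_a$, and it also contains
$$c_ab_a=\gamma+\sum_{a'\in J'\setminus\{a\}}(-c_{a'}b_{a'}).$$
So $J\cup J'$ is good. It follows that $B$ is good. Choose the remaining $s_a$ arbitrarily.

**Step 2. Choice of the differentials.**

Let $K_a^\circ$ be the set of combinations of the $\beta_{s_at}$, for $t\in R_a\setminus\{s_a\}$, with all coefficients strictly positive. It is open in $C_a$. We claim that some tuple $(\omega_a)\in\prod_aK_a^\circ$ has both of the following properties.

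- **(P)** For every nonzero $v\in T$, some $\omega_a(v)$ is negative.
- **(R)** The $D$ covectors $\omega_{ik}-\omega_{i1}$ with $k\ge2$ are independent on $T_pS^+$.

Let $Z\subseteq\prod_aC_a$ be the linear space of tuples with sum zero. It meets $\prod_aK_a^\circ$. Indeed, take any $\omega'_a\in K_a^\circ$. By Step 1 we can write $-\sum_a\omega'_a=\sum_a\kappa_a$ with $\kappa_a\in K_a(s_a)$. Then $(\omega'_a+\kappa_a)_a$ lies in the intersection.

By Lemma 2 and Rado's theorem, any $D+e$ members of a generic tuple in $\prod_aC_a$ form a basis. Since $|A|>D+e$, such a tuple satisfies a linear relation with all coefficients nonzero. Rescaling its members gives a tuple in $Z$ that spans $T^\ast$. Spanning is a Zariski open condition, so spanning tuples are dense in $Z$.

Hence some tuple in $Z\cap\prod_aK_a^\circ$ spans $T^\ast$. It has property (P), because for $v\neq0$ the numbers $\omega_a(v)$ sum to zero and are not all zero.

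Property (P) is open in $\prod_aC_a$, by compactness of the unit sphere of $T$. Property (R) is Zariski open. It holds for some tuple: take all $\omega_{i1}=0$ and apply Rado's theorem with the bound on $r^0$ in Lemma 2. A small perturbation inside $\prod_aK_a^\circ$ therefore gives both properties.

**Step 3. The open set of games.**

Write $\omega_a=\sum_{t\ne s_a}w_{a,t}\beta_{s_at}$ with $w_{a,t}>0$. Define a game $X^0$ by
$$X^0_a(t)=-|R_a|\,w_{a,t}\quad(t\ne s_a),\qquad X^0_a(s_a)=|R_a|\sum_{t\ne s_a}w_{a,t}.$$
At the uniform distribution we have $u_a=0$, and $du_a=\omega_a$ by (5).

By (R) and the implicit function theorem, every $X$ near $X^0$ has a totally mixed Nash equilibrium $p^\ast$ near the uniform distribution. For $X$ close enough to $X^0$, the covectors $d_{p^\ast}u_a$ satisfy (P) on $T_{p^\ast}M_G^+$, and
$$X_a(t)<u_a(p^\ast)\qquad\text{for all }a\text{ and all }t\in R_a\setminus\{s_a\}.\tag{8}$$

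By (P) and Taylor's formula, every $p\in M_G^+\setminus\{p^\ast\}$ near $p^\ast$ has $u_a(p)<u_a(p^\ast)$ for some $a=(i,k)$. If $p\in E_X$, then player $i$ is strictly worse off at $p$. This is the local statement.

**Step 4. The global statement.**

Let $G$ be undirected, and let $p\in M_G^+\setminus\{p^\ast\}$ be arbitrary. Then $p_s=p^\ast_s\exp v_s$ for a nonconstant $v\in\Lambda_G$. The function $v$ also represents a nonzero vector of $T_{p^\ast}M_G^+$. By (P), choose $a$ with $d_{p^\ast}u_a(v)<0$.

For $t\in R_a\setminus\{s_a\}$ put
$$c_t=q_a(p^\ast)_t\big(u_a(p^\ast)-X_a(t)\big).$$
These numbers are positive by (8). Their sum is $q_a(p^\ast)_{s_a}\big(X_a(s_a)-u_a(p^\ast)\big)$. Therefore $u_a(p)-u_a(p^\ast)$ is a positive multiple of the left side of
$$\sum_tc_t\big(1-\exp(v_t-v_{s_a})\big)\ \le\ \sum_tc_t(v_{s_a}-v_t)\ =\ d_{p^\ast}u_a(v)\ <\ 0 .$$
So if $p\in E_X$, the player who owns the move $a$ is strictly worse off at $p$. ∎

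## 5. Proof of Theorem C

Here $M_G$ is a product of projective spaces, one for each component of $G$, and $\dim M_G=n+e$. By [PSA2, §5.1], for generic $X$ the variety $V_{X,M_G}$ is the common zero set of the following forms $F_1,\dots,F_n$.

- If $i$ is isolated, $F_i$ is a generic multilinear form in all factors except that of $i$.
- Otherwise $F_i=\bar m_{i1}\ell_{i2}-\bar m_{i2}\ell_{i1}$. Here $\bar m_{ik}$ is the sum of the coordinates with $s_i=k$ on the factor containing $i$.

Each $F_i$ depends only on the payoffs of player $i$. Let $Z$ be the scheme defined by these forms. It is a local complete intersection. By Bertini's theorem it is smooth on $M_G^\circ$, which meets it in a dense subset by Lemma 1. So $Z$ is reduced. Hence $V_{X,M_G}$ is smooth exactly where $dF_1,\dots,dF_n$ are independent.

### Smoothness for $e\le2$

By (2), $G$ consists of $e$ disjoint edges and some isolated vertices. An edge contributes a factor $\mathbb P^3$ of $2\times2$ matrices $\sigma$. The equation of its row player is
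$$F=\sigma_{1+}(g_{21}\sigma_{21}+g_{22}\sigma_{22})-\sigma_{2+}(g_{11}\sigma_{11}+g_{12}\sigma_{12}),$$
where the $\sigma_{k+}$ are the row sums and the $g_{kl}$ are independent generic multilinear forms in the other factors.

Put $\xi_1=(1,0)$, $\xi_2=(0,1)$ and $\xi_0=(1,-1)$. The base locus of this system in $\mathbb P^3$ is the union of three lines,
$$(\xi_1\otimes\mathbb P^1)\cup(\xi_2\otimes\mathbb P^1)\cup(\mathbb P^1\otimes\xi_0).$$
The base locus for the column player is its transpose.

At a base point, $dF$ is an arbitrary combination of the differentials of the quadrics $\sigma_{1+}\sigma_{2l}$ and $\sigma_{2+}\sigma_{1l}$, for $l=1,2$. In particular, it lies in the cotangent space of this factor. There are three cases.

- If one row vanishes and the other has nonzero sum, these differentials span the differentials of the two entries of the vanishing row.
- If both row sums vanish and neither row vanishes, they span $d\sigma_{1+}$ and $d\sigma_{2+}$.
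- At the two points $\xi_1\otimes\xi_0$ and $\xi_2\otimes\xi_0$, they span a one-dimensional space.

In the first two cases the span is the conormal plane of the base line through the point.

Stratify $\mathbb P^3$ by the six lines and their nine intersection points. For a stratum, let $c$ be its codimension, and let $\alpha$ be the number of the two systems that vanish identically on it. At a point over the stratum, let $\beta$ be the codimension in $\Gamma$ of the condition that the differentials of those $\alpha$ equations are dependent. The open stratum has $c=\alpha=0$. The others are as follows, with $k,l\in\{1,2\}$.

| Stratum | $c$ | $\alpha$ | $\beta$ |
|---|---|---|---|
| a line minus its three special points | 2 | 1 | 2 |
| $\xi_k\otimes\xi_0$ or $\xi_0\otimes\xi_k$ | 3 | 1 | 1 |
| $\xi_k\otimes\xi_l$ or $\xi_0\otimes\xi_0$ | 3 | 2 | 2 |

In the last row, the two differentials range independently over two distinct planes in a three-dimensional space, so dependent pairs have codimension two. In every row, $c-\alpha+\beta=3$.

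Give $M_G$ the product stratification, and fix a stratum $Y$. The $n-\sum\alpha$ systems that do not vanish identically on $Y$ have no base points there. By Bertini's theorem, their differentials are independent on $T_pY$ for all $p\in Y\cap Z$. The differentials of the other equations vanish on $T_pY$, and those from different edges lie in the cotangent spaces of different factors.

So a singular point in $Y$ forces a dependence of the kind counted by $\beta$ in one edge factor. This condition involves different players' payoffs from the $n-\sum\alpha$ nontrivial equations. The pairs $(p,X)$ with $p\in Y\cap Z$ at which it occurs therefore have dimension at most
$$\dim\Gamma+\Big(n+e-\sum c\Big)-\Big(n-\sum\alpha\Big)-\beta\ \le\ \dim\Gamma+e-3\ <\ \dim\Gamma .$$
Thus $Z$ is smooth for generic $X$.

### Singularities for $e\ge3$

Choose a non-isolated player $i$. Both $F_i$ and $dF_i$ vanish wherever
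$$\bar m_{i1}=\bar m_{i2}=\ell_{i1}=\ell_{i2}=0.$$
Take these four divisors, the $n-1$ divisors $F_j=0$ with $j\ne i$, and $e-3$ hyperplane sections. These are $\dim M_G$ divisors in all. It suffices to show that their intersection number is positive, since any common point is singular on $Z$.

Each class is a nonnegative combination of the hyperplane classes of the factors. So it suffices to assign each divisor to a factor in which it has positive degree, in such a way that each factor receives as many divisors as its dimension.

Assign $\bar m_{i1}$ and $\bar m_{i2}$ to the factor containing $i$, which has dimension at least three. If there is exactly one isolated player, assign that player's equation to the same factor. If there are at least two, assign their equations cyclically to one another's factors $\mathbb P^1$. All remaining divisors have positive degree in every factor, so they can fill the remaining places. ∎

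## 6. Proof of Theorem D

**(1) implies (2).** A nonempty open set contains a generic game. For that game, Theorem A(3) shows that $E_X$ is a regular level set of a map from a Euclidean space to $\mathbb R^D$. Its normal bundle is trivial, so it is stably parallelizable.

**(2) implies (1).** We combine Seifert's approximation argument [Se] with an encoding of equations by players in the spirit of Datta [Da]. We must also prevent new equilibria from appearing near the boundary of the simplex when the game is perturbed.

We use a standard consequence of Ehresmann's theorem. A compact regular zero set keeps its diffeomorphism type under a perturbation that is $C^1$-small on a compact neighbourhood and creates no zeros elsewhere.

**Step 1. Equations for $N$.** Embed $N$ in $(-1,1)^m$ with trivial normal bundle, for some large $m$. Choose a closed tubular neighbourhood $U\cong N\times\mathbb B^{m-e}$ inside the open cube. Let $f:\mathbb R^m\to\mathbb R^{m-e}$ be smooth and equal to the second projection on $U$. Let $g:\mathbb R^m\to\mathbb R$ be smooth, equal to $0$ near $N$ and equal to $2$ outside $U$.

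On $[-1,1]^{m+1}$, the system $f(y)=0$, $y_{m+1}=g(y)$ has the regular zero set $N\times\{0\}$, which lies in the open cube. Approximate $f$ and $g$ by polynomials in the $C^1$ norm on the cube.

Next introduce copies $y'$ of variables $y$, with equations $y'-y=0$, and replace powers by products of distinct copies. We obtain a polynomial map
$$P:[-1,1]^\mu\to\mathbb R^{\mu-e}$$
that is affine in each variable. Its zero set is regular, lies in the open cube, and is diffeomorphic to $N$. By adding further copies we may assume $\mu\ge\dim M_G$.

**Step 2. Linear equations for the uniform distribution.** Add isolated binary players to $G$ to obtain a graph $H$ with $\dim M_H=\mu$. We claim that there is a function $\tau$ from the strategy profiles of $H$ to $\mathbb R^\mu$ such that the map
$$\Psi:M_H^+\to\mathbb R^\mu,\qquad\Psi(p)=\sum_sp_s\tau(s),$$
has three properties. It vanishes at the uniform distribution, its differential there is invertible, and it is bounded away from zero outside every neighbourhood of that point.

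If $H$ is undirected, let the coordinates of $\tau$ be a basis of the functions in $\Lambda_H$ with sum zero. In the coordinates $p\propto\exp(\theta\cdot\tau)$, the map $\Psi$ is the gradient of $\log\sum_s\exp(\theta\cdot\tau(s))$. This function has positive definite Hessian and a critical point at $0$. Its radial derivative increases along every ray from $0$. The claim follows.

If $H$ is directed, take
$$\tau_{i,k,b}(s)=\mathbf 1[s_{\mathrm{pa}(i)}=b]\,\big(\mathbf 1[s_i=k]-1/d_i\big),\qquad k\ge2.$$
Then
$$\Psi_{i,k,b}=p(s_{\mathrm{pa}(i)}=b)\,\big(\theta_i(k\mid b)-1/d_i\big).$$
By induction along a topological order, the only zero of $\Psi$ on the compact set of nonnegative conditional probabilities is the uniform one. The differential there is diagonal and invertible. The claim follows by compactness.

**Step 3. The game.** Add $\mu$ more isolated players, each with strategies $\pm1$. Let $y\in(-1,1)^\mu$ be the vector of their expected strategies. The positive part of the full model is $M_H^+\times(-1,1)^\mu$.

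The players of $H$ have exactly $\mu-e$ moves $(i,k)$ with $k\ge2$. Index the coordinates of $P$ by these moves. Give the move $(i,1)$ payoff zero. Give the move $(i,k)$ the payoff $P_{ik}$, evaluated at the pure strategies of the new players.

Give the $j$th new player payoff zero for the first strategy. For the second strategy, give that player the payoff $\tau_j$, evaluated at the profile of $H$.

The new players are independent of each other and of $H$, and $P$ is affine in each variable. Hence this game $X^0$ satisfies
$$\Phi_{X^0}(p,y)=\big(P(y),\Psi(p)\big).$$
Its zero set is compact, regular and diffeomorphic to $N$. Outside any neighbourhood of this zero set, $\Phi_{X^0}$ is bounded away from zero.

Changing every payoff by at most $\varepsilon$ changes every $u_a$ by at most $\varepsilon$ on the whole open simplex, because $u_a$ is an average of payoffs. It changes the derivatives by $O(\varepsilon)$ on compact sets. So $E_X$ is diffeomorphic to $N$ for all $X$ near $X^0$. ∎

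## 7. Remaining questions

Two natural questions are not settled here. The first is a formula for the degree of $V_{X,M_G}$ for general graphs. The second is whether the global form of Theorem B(2) holds for all disconnected Bayesian networks. For those we have proved only the local form.
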